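\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Hall-type criterion for parabolic induction\\ from two arbitrary irreducible representations}
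\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For arbitrary multisegments $\m,\n$ we give a necessary and sufficient condition for $Z(\m+\n)$ to be a subrepresentation of $Z(\m)\times Z(\n)$, on any inner form of a $p$-adic general linear group. The condition is a linear version of Hall's marriage condition and can be tested in deterministic polynomial time. It extends the matching criterion of Lapid and M\'inguez, in which $\m$ is a ladder.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $D$ be a finite-dimensional division algebra over a non-archimedean local field. The irreducible smooth complex representations $Z(\m)$ of the groups $\GL_n(D)$ are indexed by multisegments (\cite{Ze} and the appendix of \cite{LM1}). The parabolic induction $Z(\m)\times Z(\n)$ always has $Z(\m+\n)$ as a composition factor of multiplicity one. A basic question is whether
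\[
Z(\m+\n)\hookrightarrow Z(\m)\times Z(\n).
\]
As in \cite{LM3} we call this condition $\SA(\m,\n)$. When $\m$ is a ladder, Lapid and M\'inguez proved that it holds exactly when a certain bipartite graph has a matching, and deduced a criterion for irreducibility \cite[Proposition 6.20]{LM1}. They also observed that the matching criterion fails for general pairs.

In \cite{LM3} they replaced the matching by a geometric condition $\SG(\m,\n)$, the generic surjectivity of a linear map. They conjectured that $\SA$ and $\SG$ are equivalent if one factor $\pi$ is $\square$-irreducible, that is, if $\pi\times\pi$ is irreducible. They also raised the possibility that no hypothesis is needed. The equivalence, and in fact a formula for the socle in terms of the operation of \cite{AL}, is known when one multisegment is regular and rigid \cite{LM4}, multiplicity free and rigid \cite{LM5}, or, by a recent theorem of Droschl, merely rigid \cite{Dr2}. In all these cases the socle is irreducible by \cite{KKKO,LM2}, which is false in general.

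In this paper we characterize $\SA(\m,\n)$ for all pairs (Theorem \ref{main}). It is equivalent to a system of linear inequalities on $\n$, indexed by the Jacquet module of $Z(\m)$. It is also equivalent to a condition of Hall type, with flags of subspaces in place of subsets, and to $\SG(\m,k\n)$ for any $k$ beyond an explicit bound. Consequently $\SA$ is unchanged when either multisegment is multiplied by a positive integer, and it can be decided in deterministic polynomial time. The matching condition of \cite{LM1} turns out to be necessary for all pairs. We do not prove that one can always take $k=1$. Thus the unrestricted conjecture of \cite{LM3} is obtained only up to this multiple; see Corollary \ref{cor:k1} and Remark \ref{rem:open}.

We work with Lusztig's perverse sheaves. The inequalities are forced by the hard Lefschetz theorem. To pass from the Jacquet module to flags we show that an extremal flag of a generic commuting pair determines the multisegment. That argument combines a dimension count in the manner of \cite{Sc,CB} with a use of Chern classes going back to Mukai and to \cite{ES}. Extremal submodules are familiar from \cite{BKT,Fei}, and the graded algebra we use comes from \cite{HL}. For sufficiency, the case $k=1$ is essentially contained in Droschl's work on intertwining operators \cite{Dr1} (see also \cite{FH}). We remove the multiple by a congruence modulo a large prime, close in spirit to \cite{Lo}.

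The paper is arranged as follows. In \S\ref{sec:prelim} we fix notation and state the criterion, and in \S\ref{sec:geom} we recall the geometric realization of the representations. The inequalities are proved in \S\ref{sec:nec} and converted to the Hall condition in \S\ref{sec:flags}. The proof is completed in \S\ref{sec:suff}. Applications are given in \S\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multisegments}
We use the notation of \cite{LM1}. Different cuspidal lines do not interact, so we fix a supercuspidal $\rho$, put $\rho_i=\rho\nu_\rho^i$, and only consider segments $[a,b]=\{\rho_a,\dots,\rho_b\}$. Recall that $[a,b]\prec[a',b']$ means $a<a'\le b+1\le b'$, and that $\overleftarrow{[a,b]}=[a-1,b-1]$. For $\m=\sum_i\Delta_i$ and $\n=\sum_j\Gamma_j$ put
\[
X=\{(i,j):\Delta_i\prec\Gamma_j\},\qquad
Y=\{(i,j):\overleftarrow{\Delta_i}\prec\Gamma_j\},\qquad d=\#Y-\#X.
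\]
Join $(i,j)\in X$ to $(i',j)\in Y$ if $\Delta_i\prec\Delta_{i'}$, and to $(i,j')\in Y$ if $\Gamma_{j'}\prec\Gamma_j$. The condition $\LC(\m,\n)$ of \cite{LM1} asks for a matching which covers $X$. In sums over $[a,b]\in\n$, segments are counted with multiplicity and $l=b-a+1$.

\subsection{Commuting varieties}
For a finite-dimensional graded complex vector space $V=\oplus V_i$, let $G_V=\prod\GL(V_i)$ and let $E_V$ be the space of endomorphisms of degree $1$. Its orbits $O_\m$ are indexed by multisegments, a segment corresponding to a Jordan block. The trace identifies $E_V^*$ with the endomorphisms of degree $-1$. The variety of commuting pairs $(x,\xi)\in E_V\times E_V^*$ has as irreducible components the closures $C_\m$ of the conormal bundles of the $O_\m$.

Fix $x\in O_\m$ on $V$ and $y\in O_\n$ on $W$. Let $\Hom(y,x)_k$ be the space of maps $f:W\to V$ of degree $k$ with $fy=xf$. Evaluation on the generators of the Jordan blocks gives
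\begin{equation}\label{eq:hom}
\Hom(y,x)_k\simeq\bigoplus_{[a,b]\in\n}\Ker x^l\cap V_{a+k}.
\end{equation}
The dimension is $\#Y$ for $k=0$ and $\#X$ for $k=-1$. For $\xi\in\End(x)_{-1}$ and $\eta\in\End(y)_{-1}$ define
\[
\cT_{\xi,\eta}:\Hom(y,x)_0\to\Hom(y,x)_{-1},\qquad f\mapsto\xi f-f\eta.
\]
The condition $\SG(\m,\n)$ is that $\cT_{\xi,\eta}$ is onto for some $\xi,\eta$. In the natural bases, the matrix of $\cT_{\xi,\eta}$ is supported on the edges of the graph above. Its entries on the two kinds of edges are the coordinates $\xi_{i,i'}$ and $-\eta_{j',j}$ \cite[\S2]{LM4}.

\subsection{Flags}\label{sub:flags}
A \emph{flag} is an increasing sequence $F=(F_j)_{j\in\Z}$ of graded subspaces of $V$, with $F_j=0$ for $j\le0$ and $F_j=V$ for $j\gg0$. Its \emph{layers} are the $F_j/F_{j-1}$ and its \emph{type} is $g_{i,j}=\dim F_j\cap V_i$. It is an \emph{$x$-flag} if $xF_j\subset F_{j-1}$ for all $j$, and an \emph{$(x,\xi)$-flag} if moreover $\xi F_j\subset F_j$. The largest $x$-flag is $(\Ker x^j)_j$. Its type $g(\m)$ determines $\m$. Put
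\[
\omega(F)=\omega(g)=\sum_{[a,b]\in\n}(g_{a,l}-g_{a-1,l}),\qquad\text{so that }\omega(g(\m))=d.
\]
If $F$ is an $(x,\xi)$-flag then, under \eqref{eq:hom}, $\cT_{\xi,\eta}$ maps $\bigoplus F_l\cap V_a$ into $\bigoplus F_l\cap V_{a-1}$. Hence surjectivity forces $\omega(F)\le d$. This is the analogue of Hall's inequality.

Fix $N=2\dim(V\oplus W)$. Replacing $F_j$ by $F_j+x^{N-j}V$ for $j\le N$ does not change $\omega$. So in such inequalities it is enough to consider flags with $F_N=V$.

Given a type $g$, list the degrees occurring in the layers, with multiplicity, from the last layer to the first and in decreasing order within each layer. If the list is $i_1,\dots,i_r$, we say that $g$ \emph{occurs in} $Z(\m)$ when $\rho_{i_1}\otimes\dots\otimes\rho_{i_r}$ is a composition factor of the Jacquet module of $Z(\m)$.

\subsection{The criterion}

\begin{thm}\label{main}
For any multisegments $\m,\n$ the following are equivalent.
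\begin{enumerate}
\item $Z(\m+\n)\hookrightarrow Z(\m)\times Z(\n)$.
\item $\omega(g)\le\#Y-\#X$ for every type $g$ which occurs in $Z(\m)$.
\item There is $\xi\in\End(x)_{-1}$ such that $\omega(F)\le\#Y-\#X$ for every $(x,\xi)$-flag $F$.
\item $\SG(\m,k\n)$ holds for every $k\ge\max(1,\#X-1)$.
\item $\SG(k\m,k'\n)$ holds for some $k,k'\ge1$.
\end{enumerate}
\end{thm}

The implication (4)$\Rightarrow$(5) is trivial. We prove (1)$\Rightarrow$(2) in \S\ref{sec:nec}, (2)$\Rightarrow$(3) in \S\ref{sec:flags}, and (3)$\Rightarrow$(4) and (5)$\Rightarrow$(1) in \S\ref{sec:suff}.

\begin{rem}\label{rem:ex}
In \cite{LM1} the pair $\m=2[0,0]+[1,1]$, $\n=[0,0]+2[1,1]$ is given as an example where $\LC$ holds and $\SA$ fails. Here $x=0$ and $d=0$. Let $F_1$ be the sum of $V_1$ and a line of $V_0$ containing $\xi V_1$, and let $F_2=V$. Then $\omega(F)=1$, so (3) detects the failure.
\end{rem}

\section{Geometric realization}\label{sec:geom}

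\subsection{Lusztig's sheaves}
For a type $g$ let $\tilde E_g$ be the smooth irreducible variety of pairs $(x',F)$, where $x'\in E_V$ and $F$ is an $x'$-flag of type $g$. Let $\pi:\tilde E_g\to E_V$ be the projection and $\cL_g=\pi_*\C[\dim\tilde E_g]$. The map $\tilde E_{g(\m)}\to\overline{O_\m}$ is an isomorphism over $O_\m$, since $F_j=\Ker x'^j$ is an open condition.

Let $\mathcal P_V$ be the category of finite sums of shifts of the sheaves $\IC_\m=\IC(O_\m)$, with morphisms $\Ext^*_{G_V}$. It contains the $\cL_g$. A \emph{module} is a linear functor from $\mathcal P_V$ to finite-dimensional vector spaces which kills the morphisms of large degree between the $\IC_\m$. The simple module $L(\m)$ sends $P$ to the multiplicity space of $\IC_\m$ in $\oplus_k{}^pH^k(P)$, graded by $k$. We write $L(\m)_g=L(\m)(\cL_g)$. If $S$ is a transversal slice to $O_\m$ at $x$ and $P_S=P|_S[-\dim O_\m]$, then $L(\m)(P)$ is the image of the costalk of $P_S$ at $x$ in the stalk.

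Let $T=\C^\times$ act by scalars on $W$ and trivially on $V$. Then $E_{W\oplus V}=E^-\oplus E^0\oplus E^+$, where $E^0=E_W\times E_V$ and $E^+$ consists of maps $V\to W$. Put $\Res^\pm=p_{\pm*}i_\pm^!$, where $i_\pm$ is the inclusion of $E^0\oplus E^\pm$ and $p_\pm$ is its projection to $E^0$. These functors preserve semisimple complexes. Up to shifts, $\Res^+$ is right adjoint and $\Res^-$ is left adjoint to Lusztig's induction, in which $W$ is the subobject \cite{Lu,Br}. For modules $M'$ on $W$ and $M$ on $V$ put $M'\circ M=(M'\boxtimes M)\Res^+$.

We use the following known facts.
\begin{itemize}
\item[(A)] Finite length representations supported in the line of $\rho$ are equivalent to modules, in such a way that $\times$ corresponds to $\circ$ and $Z(\m)$ to $L(\m)$. The stalk at a point of $O_\m$, as a module, has socle $L(\m)$. Each stalk of an $\IC_\m$ lives in degrees of one parity. (One passes to affine Hecke algebras \cite{Se}, to quiver Hecke algebras \cite{BK}, and then to sheaves \cite{VV,Ka}.)
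\item[(B)] For simple modules, $L\hookrightarrow M\circ M'$ if and only if $M'\circ M\twoheadrightarrow L$ \cite{LV}.
\item[(C)] Let $\ell$ be the first Chern class of an equivariant ample line bundle on the variety of flags of type $g$. Then $\ell^k$ is an isomorphism from the degree $-k$ part of $L(\m)_g$ to its degree $k$ part \cite{BBD}.
\item[(D)] The singular support $SS(\IC_\m)$ is a union of components, among them $C_\m$. A point $(x,F)$ is critical for the function $\xi\circ\pi$ exactly when $\xi$ commutes with $x$ and $F$ is an $(x,\xi)$-flag. In particular every point of $SS(\cL_g)$ admits a flag of type $g$ \cite[\S13]{Lu}.
\end{itemize}
By (A) and (B), $\SA(\m,\n)$ means that $L(\n)\circ L(\m)\twoheadrightarrow L(\m+\n)$. By Frobenius reciprocity, $g$ occurs in $Z(\m)$ if and only if $L(\m)_g\ne0$.

\subsection{Two lattices}
Let $z=y\oplus x$. Choose a $T$-stable complement $\mathfrak s=\mathfrak s^-\oplus\mathfrak s^0\oplus\mathfrak s^+$ to the tangent space of its orbit, with $\mathfrak s^0$ the sum of such complements for $y$ and $x$. Let $S$ be the open part of $z+\mathfrak s$ which is transversal to the orbits. It contains $S^\pm=z+\mathfrak s^\pm$. Write $H_T^*(\mathrm{pt})=\C[t]$ with $\deg t=2$.

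For $P\in\mathcal P_{W\oplus V}$ let $\nabla(P)$ be the $T$-equivariant cohomology of the stalk of $P_S$ at $z$. By parity it is free over $\C[t]$, and $\nabla/t\nabla$ is the ordinary stalk. Let $H^\pm(P)\subset\nabla(P)$ be the image of the cohomology with supports in $S^\pm$.

For a semisimple equivariant complex $K$ on $E^0$, let $\mathbf L(K)$ be the image of the $T$-equivariant costalk at $z$ in the stalk, both taken on the slice $S^T$. Since $T$ acts trivially on $E^0$, this is $\C[t]$ for $K=\IC_\n\boxtimes\IC_\m$ and $0$ for the other simple objects.

\begin{lem}\label{lem:lattices}
Up to fixed shifts, $H^\pm\simeq\mathbf L\Res^\pm$. In particular $H^+/tH^+\simeq L(\n)\circ L(\m)$. Moreover $H^+[t^{-1}]=H^-[t^{-1}]$, and $H^\pm(\IC_{\m+\n})=\nabla(\IC_{\m+\n})=\C[t]$.
\end{lem}

\begin{proof}
Near $z$ the group action identifies $E_{W\oplus V}$, compatibly with $T$, with the product of $S$ and a vector space, along which $P$ is constant. So we may compute $\Res^\pm$ on $S$, up to a fixed shift. By base change and contraction, the costalk and the stalk of $\Res^\pm P$ at $z$ are the local cohomology of $P_S$ at $z$ with supports in $S^\pm$ and in $z+\mathfrak s^0+\mathfrak s^\pm$ respectively. The second is free over $\C[t]$, and by the localization theorem it maps isomorphically to $\nabla(P)$ after inverting $t$. So it embeds in $\nabla(P)$, which gives the first assertion. Again by localization, both $H^\pm[t^{-1}]$ are the image of the localized costalk of $P_S$ at $z$. Finally, near $z$ the sheaf $(\IC_{\m+\n})_S$ is the skyscraper at $z$.
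\end{proof}

Let $g$ be a type on $V$ and let $h=g(\n)+g$. Write $\tilde S_h=\pi^{-1}(S)$, a smooth variety, and $\fL_h=\pi^{-1}(z)$. Define $\fL_g\subset\tilde S_g$ in the same way from the slice at $x$. We embed $\fL_g$ in $\fL_h$ by $F\mapsto(\Ker y^j\oplus F_j)_j$. Near $\fL_g$ the fixed locus of $\tilde S_h$ is $\tilde S_g$. Let $\fA^+$ (resp., $\fA^-$) be the set of points of $\tilde S_h$ which flow into $\fL_g$ as the parameter in $T$ tends to $0$ (resp., $\infty$). By the theorem of Bia\l ynicki-Birula these are affine bundles over $\fL_g$.

\begin{lem}\label{lem:cells}
The set $\fA^+$ is closed in $\pi^{-1}(S^+)$ and meets $\fL_h$ in $\fL_g$. The set $\fA^-$ is an open subset of $\fL_h$. Their ranks are
\[
n_+=\#X-\sum_{[a,b]\in\n}g_{a-1,l},\qquad n_-=\#Y-\sum_{[a,b]\in\n}g_{a,l}.
\]
In particular $n_+-n_-=\omega(g)-d$.
\end{lem}

\begin{proof}
The set $\fA^+$ consists of the $(z',F)$ with $z'\in S^+$ and $F_j\cap W=\Ker y^j$ for all $j$. The inclusion $\subset$ is automatic, so the condition is closed. If $z'=z$ then $\Ker y^j\subset F_j\subset\Ker y^j\oplus V$, so $F\in\fL_g$.

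The set $\fA^-$ consists of the $(z',F)$ with $z'\in S^-$ such that each $F_j$ projects onto $\Ker y^j$. Then $\Ker z'^j\to\Ker y^j$ is onto for all $j$, so the extension $z'$ of $y$ by $x$ splits. Thus $z'-z$ is tangent to the orbit, and $z'=z$. On $\fL_h$ the surjectivity is an open condition.

For flagged spaces $A,B$ let $[A,B]^{k,k'}$ be the dimension of the space of maps of degree $k$ which send step $j$ into step $j+k'$ for all $j$. Subtracting the weights of the tangent space of the orbit from those of $\tilde E_h$ gives
\begin{align*}
n_-&=\dim\Hom(y,x)_0+[W,V]^{1,-1}-[W,V]^{0,0},\\
n_+&=\dim\Hom(x,y)_0+[V,W]^{1,-1}-[V,W]^{0,0}.
\end{align*}
Both are additive in $\n$. For $\n=[a,b]$, the basis vector of degree $i$ lies in layer $b-i+1$, and the two differences telescope to $-g_{a,l}$ and to $\dim V_{a-1}-\dim V_b-g_{a-1,l}$. Finally $\Hom(x,y)_0$ is dual to the cokernel of $x^l:V_{a-1}\to V_b$, whose kernel has dimension $\#X$.
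\end{proof}

\section{Necessity of the inequalities}\label{sec:nec}

\begin{prop}
If $\SA(\m,\n)$ holds and $L(\m)_g\ne0$, then $\omega(g)\le d$.
\end{prop}

\begin{proof}
The inclusion $H^+\subset\nabla$ induces a map $\psi:L(\n)\circ L(\m)\to\nabla/t\nabla$. It is an isomorphism of lines on $\IC_{\m+\n}$. By hypothesis there is also a map $\psi'$ between these modules with image the socle $L(\m+\n)$. Scale it to agree with $\psi$ on $\IC_{\m+\n}$. Then the image of $\psi-\psi'$ does not contain the socle, so it is zero. Hence the image of $\psi$ is $L(\m+\n)$.

Let $h=g(\n)+g$ and consider the Thom isomorphism followed by extension by zero,
\[
\iota:H^k(\fL_g)\simeq H_c^{k+2n_-}(\fA^-)\longrightarrow H^{k+2n_-}(\fL_h).
\]
Recall that $L(\m)_g$ is the image of $H^*_{\fL_g}(\tilde S_g)=H_*(\fL_g)$ in $H^*(\fL_g)$.

We first show that $\iota$ maps $L(\m)_g$ into $L(\m+\n)_h$. Lift $\gamma\in L(\m)_g$ to $H_*(\fL_g)$ and pull it back to an equivariant Borel--Moore class on $\fA^+$. By Lemma \ref{lem:cells} this is a cohomology class on $\tilde S_h$ with support in $\pi^{-1}(S^+)$, so it defines an element of $H^+(\cL_h)$. Its restriction to $\fL_h$ is supported on $\fL_g$. On the neighbourhood $\fA^-$ it equals $\gamma$ times the Thom class, because the attracting and repelling manifolds of $\tilde S_g$ meet transversally. Thus $\iota(\gamma)$ lies in the image of $\psi$.

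Next, $\iota$ is injective on $L(\m)_g$. Indeed $H^k_{\fL_g}(\tilde S_g)$ has weights $\ge k$, so its image in $H^k(\fL_g)$ is pure of weight $k$. The Thom isomorphism carries it to weight $k+2n_-$. The kernel of extension by zero is a quotient of $H^{k+2n_--1}(\fL_h\setminus\fA^-)$, which has smaller weights.

Put $\theta=\omega(g)-d$. Since $\dim\tilde S_h=\dim\tilde S_g+n_++n_-$, the injection $\iota:L(\m)_g\to L(\m+\n)_h$ has degree $n_--n_+=-\theta$. It commutes with an ample class $\ell$ on the flags of type $h$. Let $\gamma\ne0$ have the lowest degree $-k$ in $L(\m)_g$. By (C) the highest degree is $k$, so $\ell^{k+1}\gamma=0$ and $\ell^{k+1}\iota(\gamma)=0$. But $\iota(\gamma)\ne0$ has degree $-k-\theta$. If $\theta\ge1$ this contradicts (C) for $L(\m+\n)_h$.
\end{proof}

\section{Flags of a generic commuting pair}\label{sec:flags}

In this section $V$, $N$ and $\omega$ are fixed, $\m$ varies, and all flags satisfy $F_N=V$. So there are finitely many types. A commuting pair $M=(x,\xi)$ is called \emph{generic} if it lies in a single component and every type of $M$-flag is realized at all points of that component. Generic pairs form a dense open set.

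\subsection{Extremal flags}
For $s\ge0$ put $\omega_s(g)=\omega(g)+s\sum_{i}\sum_{0<j<N}g_{i,j}$. The $M$-flags are closed under sum and intersection, and
\[
\omega_s(F+F')+\omega_s(F\cap F')=\omega_s(F)+\omega_s(F').
\]
Hence among the $M$-flags which maximize $\omega_s$ there are a smallest one $F_s^-$ and a largest one $F_s^+$. Each is the only $M$-flag of its type, and these two types depend only on the set of types of $M$-flags. Let $\gamma(\m)$ be the type of $F_0^+$ for generic $M\in C_\m$. The implication (2)$\Rightarrow$(3) follows at once from:

\begin{prop}\label{prop:vertex}
The type $\gamma(\m)$ occurs in $Z(\m)$.
\end{prop}

The main step is the following lemma.

\begin{lem}\label{lem:chern}
Let $s>0$ be rational and $M$ generic. The type of $F_s^+$ depends only on $s$ and the type of $F_s^-$, and not on the component containing $M$.
\end{lem}

\subsection{A three-term complex}
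Give the polynomial ring $\mathsf A=\C[x,\xi,\varepsilon]$ the bigrading in which the variables have degrees $(1,-1)$, $(-1,0)$, $(0,1)$. Let $\tilde V$ be the $\mathsf A$-module with $V_i$ in bidegree $(i,j)$ for every $j$, on which $\varepsilon$ acts by identity maps. An $M$-flag is a graded submodule which is zero for $j\le0$ and everything for $j\ge N$. Put
\[
F=F_s^-,\qquad Q=\tilde V/F,\qquad R=F_s^+/F.
\]

Let $\mathcal S$ be the category of finite-dimensional graded modules $B$, supported in $0<j<N$, such that $\omega_s(B)=0$ and $\omega_s(B')\le0$ for all submodules $B'$. It is closed under kernels, images and cokernels, and it contains $R$. We have
\begin{align}
\Hom_{\mathsf A}(B,Q)&=\Hom_{\mathsf A}(B,R)&&\text{for }B\in\mathcal S,\label{eq:h0}\\
\Hom_{\mathsf A}(F,B)&=0&&\text{for }B\in\mathcal S,\text{ or }B=\tilde V/F'\text{ with }F'\text{ maximizing }\omega_s.\label{eq:h2}
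\end{align}
Indeed, in \eqref{eq:h0} the image has $\omega_s\ge0$, so it comes from a maximizing flag. In \eqref{eq:h2} the image is supported in $0<j<N$ and has $\omega_s\le0$, so the kernel is a maximizing flag contained in $F$.

For a graded module $B$ let $C^\bullet(B)$ be the complex
\begin{multline*}
\Hom_\varepsilon(B,Q)_{(0,0)}\longrightarrow\Hom_\varepsilon(B,Q)_{(1,-1)}\oplus\Hom_\varepsilon(B,Q)_{(-1,0)}\\
\longrightarrow\Hom_\varepsilon(B,Q)_{(0,-1)}
\end{multline*}
of $\C[\varepsilon]$-linear maps, with differentials $\varphi\mapsto([x,\varphi],[\xi,\varphi])$ and $(\alpha,\beta)\mapsto[x,\beta]-[\xi,\alpha]$. We write $H^k(B)$ for its cohomology.

Over $\C[\varepsilon]$, the module $Q$ is a sum of injective hulls, one with socle in bidegree $(i,j-1)$ for each basis vector of $(F_j/F_{j-1})_i$. So $C^\bullet$ is exact in $B$, and its terms are sums of duals of graded pieces of $B$, with multiplicities determined by the type of $F$. Clearly $H^0(B)=\Hom_{\mathsf A}(B,Q)$. Moreover
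\begin{equation}\label{eq:dual}
H^2(B)^*\simeq\Hom_{\mathsf A}(F,B).
\end{equation}
To see this, note that $\Hom_\varepsilon(F,Q)_{(0,-1)}$ is the space of graded endomorphisms of $V$ modulo those which send each $F_j$ into $F_{j-1}$, so it carries a trace. Composition and trace put $\Hom_\varepsilon(B,Q)$ and $\Hom_\varepsilon(F,B)$ in perfect duality in complementary bidegrees, as one checks for $\dim V=1$. The transpose of the last differential is then, up to signs, the pair of commutators with $x$ and $\xi$.

\subsection{Proof of Lemma \ref{lem:chern}}
Fix a bidegree $\tau$ and let $k=\dim R_\tau$. For a bigraded dimension $\mathbf b$, let $\mathcal G_{\mathbf b}$ classify pairs $(B,v)$, where $B\in\mathcal S$ has dimension $\mathbf b$ and $v\in B_\tau$ lies in no proper submodule belonging to $\mathcal S$. This is a fine moduli space of stable framed quiver representations, projective over the affine quotient \cite{Ki,ER}. The affine quotient is a point since $x\xi\varepsilon$ acts nilpotently. So $\mathcal G_{\mathbf b}$ is a projective variety.

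The complexes $C^\bullet(B)$ form a complex of vector bundles $\mathcal C^\bullet$ on $\mathcal G_{\mathbf b}$. Let $\chi(\mathbf b)$ be the alternating sum of their ranks. We claim that
\begin{equation}\label{eq:chern}
k=\max\{m+\chi(\mathbf b):\ c_m(\mathcal C^1-\mathcal C^0-\mathcal C^2)\ne0\text{ in }H^{2m}(\mathcal G_{\mathbf b})\},
\end{equation}
the maximum being over all $m$ and $\mathbf b$. The right side depends only on $s$, $\tau$ and the type of $F$, so this proves the lemma.

By \eqref{eq:h2} and \eqref{eq:dual} the map $\mathcal C^1\to\mathcal C^2$ is onto. Let $\mathcal Z$ be its kernel. Evaluation at $v$, followed by a linear retraction $Q_\tau\to R_\tau$, gives together with the differential a map $\mathcal C^0\to\mathcal Z\oplus R_\tau$. It is injective on each fibre by \eqref{eq:h0} and the condition on $v$. Its cokernel $\mathcal E$ is a vector bundle of rank $k-\chi(\mathbf b)$ with the Chern classes in \eqref{eq:chern}. This proves the inequality $\ge$.

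For $r\in R_\tau$ let $B_r$ be the smallest submodule of $R$ in $\mathcal S$ which contains $r$. The section $(0,r)$ of $\mathcal E$ vanishes at $(B,v)$ exactly when some homomorphism $B\to R$ sends $v$ to $r$. If $B_r$ has dimension $\mathbf b$, its only zero is therefore $(B_r,r)$. A section with a single zero on a projective variety of dimension equal to the rank has a nonzero top Chern class. So it suffices to find $M$ and $r$ such that $\mathcal G_{\mathbf b}$ has dimension at least $k-\chi(\mathbf b)$ at $(B_r,r)$. Here we may vary $M$ in the set $\mathcal U$ of generic pairs of the same component for which $F$ is a flag. For all of them $F=F_s^-$, and $k$ is the same.

The space $C^1(Q)$ consists of the pairs $(x',\xi')$ with $x'F_j\subset F_{j-1}$ and $\xi'F_j\subset F_j$. The set $\mathcal U$ is open in the zero fibre of the commutator map $C^1(Q)\to C^2(Q)$. As $H^2(Q)=0$, it is smooth, of dimension $\delta$ say, and its tangent spaces are the cocycles in $C^1(Q)$.

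The pairs $(M,r)$ form a family of dimension $\delta+k$. Hence for some $\mathbf b$, the variety of triples $(M,(B,v),\varphi)$ with $M\in\mathcal U$, $(B,v)\in\mathcal G_{\mathbf b}$ and $\varphi:B\to Q$ an injective homomorphism has dimension at least $\delta+k$. Consider its projection to $\mathcal G_{\mathbf b}$. A tangent vector to a fibre consists of a cocycle $\mu\in C^1(Q)$ and an element of $C^0(B)$ with coboundary $-\mu\varphi$. Since $H^2(Q/\varphi B)=0$ by \eqref{eq:h2}, the restriction $H^1(Q)\to H^1(B)$ is onto. So the fibres have dimension at most
\[
\delta-\dim H^1(B)+\dim H^0(B)=\delta+\chi(\mathbf b).
\]
The image thus has dimension at least $k-\chi(\mathbf b)$. Its points are of the form $(B_r,r)$ with $r=\varphi(v)$. This proves \eqref{eq:chern}. \qed

\subsection{Proof of Proposition \ref{prop:vertex}}
We first show that $\gamma(\m)$ determines $\m$. The maximum of $\omega_s$ over the $M$-flags is a piecewise linear function of $s$, with finitely many break points, all rational. On an interval $(s_1,s_2)$ without break points we have $F_{s_1}^+=F_s^\pm=F_{s_2}^-$. By Lemma \ref{lem:chern}, two generic pairs for which $F_0^+$ has the same type therefore have $F_s^+$ of the same type for all $s$. For large $s$ this type is $g(\m)$.

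Next, $C_\m\subset SS(\cL_{\gamma(\m)})$. Let $(x,\xi)\in C_\m$ be generic. By (D), the function $\xi\circ\pi$ on $\tilde S_{\gamma(\m)}$ has exactly one critical point above $x$. This point is isolated. Indeed, by transversality a nearby critical point gives a commuting pair near $(x,\xi)$, which lies over $O_\m$ and hence over $x$. An isolated critical point has nonzero vanishing cycles. By proper base change the vanishing cycles of $\cL_{\gamma(\m)}$ on the slice are nonzero at $x$, as required.

We now argue by descending induction on $\dim O_\m$. Choose $\m'$ with $L(\m')_{\gamma(\m)}\ne0$ and $C_\m\subset SS(\IC_{\m'})$. Suppose that $\m'\ne\m$. Then $O_{\m'}$ is larger than $O_\m$, so $L(\m')_{\gamma(\m')}\ne0$. By (D), the points of both $C_\m$ and $C_{\m'}$ have flags of both types $\gamma(\m)$ and $\gamma(\m')$. So the two types have the same value of $\omega$, and each is dominated by the other. Hence $\gamma(\m)=\gamma(\m')$ and $\m=\m'$, a contradiction. \qed

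\section{Sufficiency}\label{sec:suff}

\subsection{From the Hall condition to surjectivity}
We use the following theorem on noncommutative rank \cite{FR,DM}. Let $\mathcal A\subset\Hom(U_0,U_1)$ be a space of linear maps such that $\codim\mathcal AU\le\codim U$ for every subspace $U\subset U_0$. Then $\mathcal A\otimes\mathrm{Mat}_k$ contains a surjection for every $k\ge\max(1,\dim U_1-1)$. (The bound is stated in \cite{DM} for square matrices. In general one selects a square submatrix of full rank over the free skew field.)

\begin{proof}[Proof of (3)$\Rightarrow$(4)]
Let $\mathcal A$ be the space of maps $\Hom(y,x)_0\to\Hom(y,x)_{-1}$ of the form
\[
f\mapsto\sum_{m\ge0}\xi^mf\alpha_m,\qquad\alpha_m\in\End(y)_{m-1}.
\]
Given $U\subset\Hom(y,x)_0$, put $F_j=\sum_m\sum_{f\in U}\xi^mf(\Ker y^j)$, and complete it to an $(x,\xi)$-flag by adding $x^{N-j}V$ as in \S\ref{sub:flags}. Under \eqref{eq:hom} we have $U\subset\bigoplus F_l\cap V_a$ and $\mathcal AU=\bigoplus F_l\cap V_{a-1}$. So $\omega(F)\le d$ gives $\codim\mathcal AU\le\codim U$.

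Replacing $\n$ by $k\n$ replaces $\mathcal A$ by $\mathcal A\otimes\mathrm{Mat}_k$. It remains to show that if $\mathcal A$ contains a surjection, then some $\cT_{\xi,\eta}$ is onto. For $\beta_m\in\End(y)_m$, $m\ge0$, the map $f\mapsto\cT_{\xi,\eta}(\sum\xi^mf\beta_m)$ is the element of $\mathcal A$ with $\alpha_m=\beta_{m-1}-\beta_m\eta$, where $\beta_{-1}=0$. The map $(\eta,\beta)\mapsto\alpha$ has surjective differential at $\eta=0$, $\beta=(1,0,0,\dots)$. So a general element of $\mathcal A$ factors through some $\cT_{\xi,\eta}$.
\end{proof}

\subsection{A pole order}
Let $\nu$ be the type on $W\oplus V$ whose first $N$ layers are those of $g(\n)$ and whose later layers are those of $g(\m)$. Then $\cL_\nu$ is induced from $K=\cL_{g(\n)}\boxtimes\cL_{g(\m)}$. There is exactly one flag $F^0\in\fL_\nu$ with $F_N^0=W$. By Lemma \ref{lem:cells} it is an isolated fixed point of $\tilde S_\nu$, with $n_+=\#X$ and $n_-=\#Y$. The open set $\fA^-\subset\fL_\nu$ consists of the flags for which $F_N$ is the graph of an element of $\Hom(y,x)_0$.

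Let $e\in H^*_T(\fL_\nu)[t^{-1}]$ be the idempotent of $F^0$. Let $\vartheta$ be the top Chern class of the tautological bundle $F_N$, and put $n=\dim(W\oplus V)$. Then
\begin{equation}\label{eq:theta}
\vartheta^n=t^{n\dim W}e.
\end{equation}
Indeed, on any other fixed component $F_N\cap V$ is a nonzero subbundle of the trivial bundle $V$, and the $n$-th power of its top Chern class vanishes.

An element $a\in\Ext^{2m}(\cL_\nu,\cL_\nu)$ acts on $H_T^*(\fL_\nu)$, and $eae=c(a)t^me$ for some $c(a)\in\C$. Define
\[
\Lambda(\m,\n)=\sup\{-m:\ c(a)\ne0\text{ for some $a$ of degree }2m\}.
\]
This plays the role of the order of the pole of the intertwining operator. The next two lemmas are versions of results of Droschl \cite{Dr1}. We prove them in the form we need.

\begin{lem}\label{lem:upper}
For all $\xi,\eta$ we have $\Lambda(\m,\n)\le\dim\Ker\cT_{\xi,\eta}$.
\end{lem}

\begin{proof}
Let $f$ be the $T$-invariant function $z'\mapsto\langle\eta\oplus\xi,z'-z\rangle$ on $S$. Let $\Phi$ be the equivariant local cohomology of $(\cL_\nu)_S$ at $z$ with supports in $\{\operatorname{Re}f\ge0\}$. It is a finitely generated $\C[t]$-module on which $a$ acts, and the map from the costalk to the stalk factors through it. On the $e$-parts the latter map is multiplication by the Euler class at $F^0$, which is invertible. So $c(a)t^m$ is an eigenvalue of $ea$ on $\Phi[t^{-1}]$.

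On the other hand, $\Phi$ is the cohomology of $\fL_\nu$ with coefficients in the vanishing cycles of $f\circ\pi$. By (D) these are supported on the variety $\mathfrak K$ of $(z,\eta\oplus\xi)$-flags, so $H_T^*(\mathfrak K)$ acts on $\Phi$. The open set $\mathfrak K\cap\fA^-$ is the vector space $\Ker\cT_{\xi,\eta}$, of dimension $q$ say. Its Thom class is an element of $H_T^*(\mathfrak K)$ which localizes to $\pm t^qe$. Thus $t^qea$ preserves the image of $\Phi$, and $c(a)t^{m+q}$ is integral over $\C[t]$.
\end{proof}

\begin{lem}\label{lem:nopole}
If $\Lambda(\m,\n)\le d$ then $\SA(\m,\n)$ holds.
\end{lem}

\begin{proof}
We first show that $H^+\subset H^-$. The complex $K$ contains $\IC_\n\boxtimes\IC_\m$ once, so $\mathbf L(K)=\C[t]$. The adjunction maps $K\to\Res^+\cL_\nu$ and $\Res^-\cL_\nu\to K$ give an element $u\in H^+(\cL_\nu)$ and a map $\lambda:H^-(\cL_\nu)\to\C[t]$. By adjunction and Lemma \ref{lem:lattices}:
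\begin{itemize}
\item $H^+(P)$ is spanned over $\C[t]$ by the $bu$ with $b:\cL_\nu\to P$;
\item an element $v\in H^-(P)[t^{-1}]$ lies in $H^-(P)$ if $\lambda(b'v)\in\C[t]$ for all $b':P\to\cL_\nu$.
\end{itemize}
The endomorphism $\vartheta$ is induced from an endomorphism of $K$ which acts on $\mathbf L(K)$ by $t^{\dim W}$. So \eqref{eq:theta} gives $u=eu$ and $\lambda=\lambda e$.

Let $\mathcal Y$ be the closure of $\fA^-$ in $\fL_\nu$. Since $\int_{\mathcal Y}e=\pm t^{-\#Y}$ and $\int_{\mathcal Y}u\in\C[t]$, we have $u\in t^{\#Y}\C[t]e$. The class of $\mathcal Y$ in $\tilde S_\nu$ defines an element of $H^-(\cL_\nu)$ with $e$-part $\pm t^{\#X}e$. Hence $\lambda(t^{\#X}e)\in\C[t]$. By hypothesis $eb'bu\in t^{\#Y-d}\C[t]e=t^{\#X}\C[t]e$ for all $b,b'$. Therefore $H^+\subset H^-$.

We next compare the two lattices, following \cite{BL,Dr1}. A partial Fourier--Sato transform \cite[\S4.3]{Dr2} takes a simple perverse sheaf $P$ to a simple perverse sheaf $\hat P$ on a vector bundle whose fibres are scaled by $T$. If $\sigma$ is the zero section, then $\sigma^*\hat P$ and $\sigma^!\hat P$ are, up to fixed shifts, the images of $\Res^+P$ and $\Res^-P$ under a Fourier equivalence on $E^0$. The map $\sigma^!\to\sigma^*$ thus gives a homogeneous natural transformation $\kappa:H^-\to H^+$.

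The cone of $\sigma^!\hat P\to\sigma^*\hat P$ is the direct image of $\hat P$ from the projectivized bundle, on which $t$ acts, up to sign, as a relatively ample class. In particular the cone is torsion, so $\kappa$ is injective. Use the grading coming from $\hat P$. By the relative hard Lefschetz theorem the cokernel of $\kappa$ is a sum of modules $\C[t]/t^k$ generated in degree $-k$. By perversity, $H^+(P)$ is generated in degrees $\le0$ and $H^-(P)$ in degrees $\ge0$. Hence $H^+(P)$ has a basis $\alpha_j$, of degrees $-k_j\le0$, such that the $t^{k_j}\alpha_j$ form a basis of $\kappa H^-(P)$.

As an endomorphism of $H^\pm[t^{-1}]$, the map $\kappa$ commutes with $\vartheta$, so it preserves the line through the generator $u$. Thus it is a scalar times a power of $t$. Taking $P=\IC_{\m+\n}$ determines both this power and the shift between the two gradings. We find that, in the grading of $\nabla$, the elements $t^{-\deg\alpha_j}\alpha_j$ form a basis of $H^-(P)$.

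The inclusion $H^+\subset H^-$ now shows that $H^+(P)$ lives in degrees $\ge0$ for every simple perverse $P$. The $\Ext$ algebra of these sheaves is non-negatively graded and semisimple in degree $0$. So the degree $0$ part of $H^+/tH^+=L(\n)\circ L(\m)$ is a semisimple quotient. It contains $L(\m+\n)$ by Lemma \ref{lem:lattices}.
\end{proof}

\subsection{A congruence}

\begin{lem}\label{lem:frob}
For all large primes $p$ we have $\Lambda(p\m,p\n)\ge p^2\Lambda(\m,\n)$.
\end{lem}

\begin{proof}
Subdividing each layer by increasing degree does not change $\tilde E_g$. So we may assume that every layer lies in a single degree. The equivariant cohomology of $\tilde E_g$ is the ring of polynomials in the Chern roots $r$ of the layers which are symmetric in each layer. The following \emph{elementary} morphisms between the $\cL_g$ act on these rings.
\begin{itemize}
\item Multiplication by the root of a one-dimensional layer.
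\item Splitting a layer in two, which acts by inclusion.
\item Merging two adjacent layers of the same degree. This acts by
\[
f\mapsto\sum_I f(r_I;r_{I^c})\Big/\prod_{i\in I,\,j\notin I}(r_j-r_i),
\]
where $I$ runs over the subsets of the merged roots which have the size of the first layer.
\item Exchanging two adjacent layers of different degrees. This acts by the identity, unless the degrees pass from the order $(i,i+1)$ to $(i+1,i)$. In that case it is a Gysin map and multiplies by $\prod(r'-r)$, taken over the roots $r,r'$ of the two layers.
\end{itemize}
For complete flags, the morphisms are spanned by composites of elementary ones \cite{VV}. The same holds for any type, since the identity of $\cL_g$ is, up to sign, a splitting followed by a monomial and a merging.

Choose such a composite $a$, of degree $-2\Lambda(\m,\n)$, with $c(a)\ne0$. By \eqref{eq:theta}, $c(a)$ is the value of the integral polynomial $a(\vartheta^n)$ when the roots of $F_N$ are set to $1$ and the others to $0$.

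Define $a_p$, for the pair $(p\m,p\n)$, by the same sequence of operations with all dimensions multiplied by $p$. Each root $r$ is replaced by $p$ roots $r_\alpha$, $\alpha\in\mathbb F_p$, and multiplication by $r$ is replaced by multiplication by $\prod_\alpha r_\alpha^p$. Then $\deg a_p=p^2\deg a$. It suffices to show that $c(a_p)\equiv c(a)\pmod p$.

Work over $\mathbb F_p[s]$. In $a_p$ and in the initial polynomial $\vartheta^{pn}$, replace each factor $r_\alpha^p$ by $r_\alpha^p-s^{p-1}r_\alpha$. All the polynomials obtained along the way are then invariant under the simultaneous translation of all roots by $s$. Let $\varsigma$ be the substitution $r_\alpha\mapsto r+\alpha s$, and put $A(r)=(r^p-s^{p-1}r)^p$. We have
\[
\varsigma\prod_\alpha(r_\alpha^p-s^{p-1}r_\alpha)=A(r),\qquad
\varsigma\prod_{\alpha,\beta}(r'_\beta-r_\alpha)=A(r')-A(r).
\]

Let $f$ and $f_p$ be the polynomials at corresponding stages of the two computations. We claim that $\varsigma f_p$ is obtained from $f$ by substituting $A(r)$ for each root $r$. By the two identities this holds initially and is preserved by every operation other than merging. For merging, the group $\mathbb F_p$ permutes the subsets $I$ by $\alpha\mapsto\alpha+1$. By translation invariance and symmetry, the terms in one orbit become equal under $\varsigma$, so the free orbits contribute zero. The fixed subsets are the unions of sets $\{r_\alpha:\alpha\in\mathbb F_p\}$, and they give exactly the merging formula in the variables $A(r)$. This proves the claim.

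Finally set $s=0$. Then $A(0)=0$ and $A(1)=1$, and the congruence follows.
\end{proof}

\begin{proof}[Proof of (5)$\Rightarrow$(1)]
Write $p\m$ as a sum of copies of $k\m$ and fewer than $k$ copies of $\m$, and similarly for $p\n$. Choose $\xi,\eta$ block diagonal accordingly, using on the large blocks a pair which realizes $\SG(k\m,k'\n)$. The cokernel of $\cT_{\xi,\eta}$ has dimension at most $p(k+k')\#X$. By Lemmas \ref{lem:frob} and \ref{lem:upper},
\[
p^2\Lambda(\m,\n)\le\Lambda(p\m,p\n)\le p^2d+p(k+k')\#X
\]
for all large primes $p$. Hence $\Lambda(\m,\n)\le d$, and Lemma \ref{lem:nopole} applies. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Scaling, irreducibility and complexity}

\begin{coro}
For any $k,k'\ge1$ the conditions $\SA(\m,\n)$ and $\SA(k\m,k'\n)$ are equivalent. For fixed $\m$, the multisegments $\n$ with support in a given interval which satisfy $\SA(\m,\n)$ are the lattice points of a rational polyhedral cone.
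\end{coro}

\begin{proof}
Direct sums show that $\SG$ passes to multiples, so condition (5) is invariant under scaling. The inequalities $\omega(g)\le\omega(g(\m))$ in (2) are linear in the multiplicities of $\n$, with integer coefficients bounded in terms of $\m$.
\end{proof}

\begin{coro}
The representation $Z(\m+\n)$ is a direct summand of $Z(\m)\times Z(\n)$ if and only if the conditions of Theorem \ref{main} hold for $(\m,\n)$ and for $(\n,\m)$. If one factor is $\square$-irreducible, this is equivalent to the irreducibility of $Z(\m)\times Z(\n)$.
\end{coro}

\begin{proof}
The first part follows from (B) and multiplicity one. In the second case the socle is irreducible \cite{KKKO,LM2}.
\end{proof}

\begin{coro}
Given $\m$ and $\n$ as lists of segments, $\SA(\m,\n)$ can be decided in deterministic polynomial time.
\end{coro}

\begin{proof}
The matrix of $\cT$ for $(k\m,k'\n)$ is obtained from that for $(\m,\n)$ by substituting elements of $\mathrm{Mat}_k\otimes1$ for the $\xi_{i,i'}$ and elements of $1\otimes\mathrm{Mat}_{k'}$ for the $\eta_{j',j}$. So (5) says that this matrix has rank $\#X$ over the universal skew field of fractions of the tensor product of two free algebras. For a fixed number of tensor factors, the rank of a linear matrix with rational coefficients over this skew field is computable in deterministic polynomial time \cite{ACM}.
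\end{proof}

\subsection{The matching condition}

\begin{coro}
For all $\m,\n$, the condition $\SA(\m,\n)$ implies $\LC(\m,\n)$.
\end{coro}

\begin{proof}
If there is no matching, then by Hall's theorem some set of rows of $\cT$ is supported on a smaller set of columns. This persists for $(k\m,k'\n)$, so (5) fails.
\end{proof}

The converse holds for ladders by \cite{LM1}, and fails in general by Remark \ref{rem:ex}.

As an example take $\m=\n=[4,7]+[5,6]+[2,5]+[3,4]+[1,3]$, a multisegment considered in \cite{LM4}. The set $X$ has seven elements. The six other than $([1,3],[4,7])$ are joined only to the five diagonal elements of $Y$. So $Z(2\m)$ does not embed in $Z(\m)\times Z(\m)$, and this square is not semisimple. Compare the discussion in \cite[\S3]{LM3}.

\subsection{The geometric condition}

\begin{coro}\label{cor:k1}
The condition $\SG(\m,\n)$ always implies $\SA(\m,\n)$. The converse holds if $\SG(\m,\m)$ or $\SG(\n,\n)$ holds. For every pair, $\SA(\m,k\n)$ and $\SG(\m,k\n)$ are equivalent once $k\ge\max(1,\#X-1)$.
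\end{coro}

\begin{proof}
Only the second assertion needs an argument. Suppose that $\SG(\n,\n)$ holds. Then the conjugates of block diagonal elements are dense in $\End(y^{\oplus k})_{-1}$, since the differential of the conjugation map is onto at a general point. So $\SG(\m,k\n)$ implies $\SG(\m,\n)$. The other case follows by transposition, which identifies $\SG(\m,\n)$ with $\SG(\n^\vee,\m^\vee)$, where $[a,b]^\vee=[-b,-a]$, and hence preserves (5).
\end{proof}

\begin{rem}\label{rem:open}
By Theorem \ref{main}, the equivalence of $\SA$ and $\SG$ for all pairs amounts to a statement of linear algebra: that $\SG(\m,k\n)$ implies $\SG(\m,\n)$. We have not proved this. The corresponding statement for arbitrary spaces of matrices is false, as the skew-symmetric $3\times3$ matrices show.
\end{rem}

\end{document}
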